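\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BPCP}{\mathsf{BPCP}}
\newcommand{\FSAT}{\mathsf{FSAT}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\btt}{\mathsf{tt}}
\newcommand{\bff}{\mathsf{ff}}
\newcommand{\nil}{[\,]}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\app}{\mathbin{+\!\!+}}
\newcommand{\der}{\mathrel{\triangleright}}

\title{Trakhtenbrot's Theorem in One Reduction:\\ Reading Strings off Finite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Trakhtenbrot's theorem in the full form established by Kirst and Larchey-Wendling: in constructive type theory, the Post correspondence problem reduces to finite satisfiability without equality over every signature that has a relation symbol of arity at least two, or a unary relation symbol and a function symbol of arity at least two. The proof is a single reduction into the language of directed graphs. Its formula has no axioms for equality, order or successor, because the vertices of every finite graph can be decoded as strings. No quotients, signature compression or Diophantine equations are involved. A small variation of the formula needs only three variables.
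\end{abstract}

\section{Introduction}

Trakhtenbrot~\cite{Tra} showed in 1950 that no algorithm decides whether a first-order formula has a finite model. As for the unrestricted decision problem, which Kalm\'ar~\cite{Kal} had reduced to one binary relation, very few symbols are needed for this to hold (see~\cite{BGG} for the history). The textbook argument~\cite{Lib} describes the runs of a Turing machine in a convenient signature with equality. Reaching the minimal signatures is then a separate task.

Kirst and Larchey-Wendling~\cite{KL} carried out both tasks constructively and mechanised them in Coq. They first encode the Post correspondence problem (PCP) with four function symbols and three relation symbols, one of which is equality. They then remove interpreted equality, pass to a quotient with decidable equality, replace functions by relations, merge the relations, and code the result by membership between hereditarily finite sets.

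Hostert, Dudenhefner and Kirst~\cite{HDK} obtained a much more compact reduction, which targets one binary relation directly. It starts from a problem of Diophantine constraints, so its conclusion rests on the negative solution of Hilbert's tenth problem. Nakamura~\cite{Nak} showed that one binary relation and three variables suffice, by a chain of reductions leading from the $\forall\exists\forall$ prefix class through the calculus of relations.

We go from PCP to one binary relation in a single step. From~\cite{KL} we retain the idea of asserting the inversion principle for derivable pairs of strings. However, we do not force a model to resemble a set of strings. We define ``$y$ is a tail of $x$'' so that, in any finite graph, a tail has fewer loop-free out-neighbours than $x$. Following an arbitrary choice of tails therefore terminates and assigns a string to each vertex. The formula constrains \emph{all} tails, so the choice does not matter, and two vertices never have to be compared.

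The contributions of this paper are thus:
\begin{itemize}
\item a self-contained constructive proof of the Full Trakhtenbrot theorem of~\cite[Section~6]{KL}, with the same source problem and hypotheses (Theorem~\ref{thm:full});
\item a direct proof of Nakamura's three-variable refinement for finite models, obtained by changing one abbreviation (Corollary~\ref{cor:three}).
\end{itemize}

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:binary} gives the reduction for one binary relation, and Section~\ref{sec:full} reads the same formula in the other signatures. Section~\ref{sec:disc} compares the proof with earlier ones and records the origin of its ingredients.

\section{Finite Satisfiability in a Constructive Setting}\label{sec:prelim}

We use the definitions of~\cite{KL} and none of its lemmas. All arguments take place in constructive type theory without axioms. They can equally be read as ordinary mathematics.

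\subsection{Reductions and the Post Correspondence Problem}

A predicate is \emph{decidable} if a Boolean function decides it, and a type is \emph{discrete} if its equality is decidable. A problem $p$ \emph{reduces} to $q$, written $p\preceq q$, if some function $g$ satisfies $p\,x\leftrightarrow q\,(g\,x)$ for all $x$. Our reductions are explicit structural recursions, so they are also computable in the usual sense.

A \emph{string} is a list of Booleans $\btt,\bff$. We write $\nil$ for the empty list, $b\cons s$ for prefixing, $s\app t$ for concatenation, and $|s|$ for length. A \emph{card} is a pair $s/t$ of strings.

\begin{definition}
For a list $R$ of cards, \emph{derivability} is defined inductively by
\[
\frac{s/t\in R}{R\der s/t}
\qquad\qquad
\frac{s/t\in R\qquad R\der u/v}{R\der (s\app u)/(t\app v)}
\]
and $\BPCP\,R$ means that $R\der w/w$ for some string $w$.
\end{definition}

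\subsection{Finite Models}

A \emph{signature} $\Sigma$ consists of a type of function symbols and a type of relation symbols, with arities. Neither type need be finite or discrete. Formulas are built from relational atoms and $\bot$ by $\land,\lor,\to,\forall,\exists$, with $\neg\varphi:=\varphi\to\bot$. There is no built-in equality. A \emph{model} interprets the symbols and variables over a domain $D$, and satisfaction is defined in Tarski's way.

\begin{definition}
A model is \emph{finite} if some list contains every element of its domain, and \emph{decidable} if every relation symbol denotes a decidable predicate. We write $\FSAT(\Sigma)\,\varphi$ if $\varphi$ holds in some finite decidable model.
\end{definition}

The domain is not assumed to be discrete, and its list may contain repetitions. In a finite decidable model every formula defines a decidable predicate: the connectives preserve decidability, and a quantifier is decided by running through the list.

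Let $\Sigma_E$ be the signature whose only symbol is a binary relation $E$. We call its models \emph{graphs}. Edges are directed and loops are allowed.

\section{Trakhtenbrot's Theorem for the Binary Signature}\label{sec:binary}

Fix a list $R$ of cards. We construct a sentence $\varphi_R$ over $\Sigma_E$ that is finitely satisfiable exactly when $\BPCP\,R$ holds.

The intended graph has a vertex for each suffix of a solution, with edges to all shorter suffixes. A vertex $c$ points to the suffixes that begin with $\btt$. Each pair $u/v$ in the derivation of the solution is recorded by a path from $u$ to $v$ through an extra vertex, which is recognised by its loop. This suggests the following abbreviations, in which $c$ is a reserved variable:
\begin{align*}
x\succ y &:= E\,x\,y\land\neg E\,y\,y
  &&\text{($y$ is a \emph{child} of $x$)}\\
T\,x\,y &:= x\succ y\land(\forall z.\,y\succ z\to x\succ z)\land\neg(\exists z.\,x\succ z\land z\succ y)
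  &&\text{($y$ is a \emph{tail} of $x$)}\\
N\,x &:= \neg\exists y.\,T\,x\,y
  &&\text{($x$ has no tail)}\\
H_{\btt}\,x &:= E\,c\,x,\qquad H_{\bff}\,x:=\neg H_{\btt}\,x
  &&\text{(the head of $x$)}\\
P\,x\,y &:= \neg E\,x\,x\land(\exists z.\,E\,x\,z\land E\,z\,z\land z\succ y)
  &&\text{($x/y$ is recorded).}
\end{align*}
For a string $s$ and a formula $\psi$ with a distinguished variable, we express that $s$ can be read from $x$, and that $\psi$ holds wherever the reading ends:
\begin{align*}
\rd_{\nil}(x,\psi)&:=\psi(x),\\
\rd_{b\cons s}(x,\psi)&:=\neg N\,x\land H_b\,x\land\bigl(\forall z.\,T\,x\,z\to\rd_s(z,\psi)\bigr).
\end{align*}
Bound variables are always chosen fresh, and we indicate the distinguished variable by $\lambda$. For a card $s/t$, put
\[
\varphi_{s/t}(x,y):=\rd_s\Bigl(x,\ \lambda x'.\,\rd_t\bigl(y,\ \lambda y'.\,P\,x'\,y'\lor(N\,x'\land N\,y')\bigr)\Bigr).
\]
The sentence $\varphi_R$ says that a match is recorded, and that some card can be removed from each recorded pair, leaving either a recorded pair or nothing:
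\[
\varphi_R:=\exists c.\ (\exists x.\,P\,x\,x)\land\Bigl(\forall x\,y.\ P\,x\,y\to\bigvee_{s/t\in R}\varphi_{s/t}(x,y)\Bigr).
\]
The empty disjunction is $\bot$.

\begin{theorem}\label{thm:binary}
$\BPCP\preceq\FSAT(\Sigma_E)$.
\end{theorem}

\begin{proof}
Map $R$ to $\varphi_R$. The two implications are Lemmas~\ref{lem:model} and~\ref{lem:solution}.
\end{proof}

Once a graph and a vertex $c$ are fixed, we use the abbreviations above also for the predicates they define. The two equations for $\rd_s(x,\psi)$ then make sense for any predicate $\psi$ on vertices.

\begin{lemma}\label{lem:model}
If $\BPCP\,R$, then $\varphi_R$ holds in a finite, decidable, discrete graph with at least two vertices.
\end{lemma}

\begin{proof}
Unfolding a derivation of $R\der w/w$ gives cards $s_1/t_1,\dots,s_m/t_m\in R$ with $m\ge1$, and strings
\[
u_0=v_0=\nil,\qquad u_k=s_k\app u_{k-1},\qquad v_k=t_k\app v_{k-1}\qquad(1\le k\le m)
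\]
with $u_m=v_m=w$. Let $n:=|w|$, and let $w_i$ be the suffix of $w$ of length $i\le n$. All $u_k$ and $v_k$ are suffixes of $w$, so $u_k=w_{|u_k|}$ and $v_k=w_{|v_k|}$.

The domain is the disjoint union of the \emph{positions} $0,\dots,n$, the \emph{links} $\ell_1,\dots,\ell_m$, and one further vertex $c$, which serves as the witness for $\exists c$. The edges are exactly the following:
\[
\begin{array}{ll}
i\to j & \text{for positions } i>j,\\
c\to i & \text{if $w_i$ begins with $\btt$},\\
|u_k|\to\ell_k,\quad \ell_k\to\ell_k,\quad \ell_k\to|v_k|\qquad & \text{for } 1\le k\le m.
\end{array}
\]
This graph is finite, decidable and discrete, and $c\neq0$.

The vertices with a loop are the links, so the children of a position $i$ are the positions below $i$. Hence $0$ has no tail, and a position $i>0$ has the unique tail $i-1$. It follows that, for every predicate $\psi$,
\begin{equation}\label{eq:read}
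\text{if } w_i=s\app w_j \text{ and } \psi(j), \text{ then } \rd_s(i,\psi).
\end{equation}
To see this, use induction on $s$. If $s=\nil$, then $i=j$. If $s=b\cons s'$, then $i>0$, both $\neg N\,i$ and $H_b\,i$ hold, and the induction hypothesis applies to $w_{i-1}=s'\app w_j$.

The only loop-free vertex with an edge to $\ell_k$ is $|u_k|$, and the only child of $\ell_k$ is $|v_k|$. So $P$ holds exactly for the pairs $(|u_k|,|v_k|)$ with $1\le k\le m$. Taking $k=m$ gives $P\,n\,n$. For each such $k$, the positions $x':=|u_{k-1}|$ and $y':=|v_{k-1}|$ satisfy $P\,x'\,y'$ if $k>1$, and $N\,x'\land N\,y'$ if $k=1$. Applying~\eqref{eq:read} first to $v_k=t_k\app v_{k-1}$ and then to $u_k=s_k\app u_{k-1}$ yields $\varphi_{s_k/t_k}(|u_k|,|v_k|)$.
\end{proof}

For the converse we decode vertices as strings. The next lemma does not assume that the graph satisfies any formula.

\begin{lemma}[Decoding]\label{lem:decode}
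For every finite decidable graph and every vertex $c$, there is a function $\sigma$ from vertices to strings such that, for all $x$, $s$ and $\psi$:
\begin{enumerate}
\item if $N\,x$, then $\sigma x=\nil$;
\item if $\rd_s(x,\psi)$, then $\sigma x=s\app\sigma x'$ for some $x'$ with $\psi(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l$ list the vertices, and let $d(x)$ be the number of entries of $l$ that are children of $x$, counted with repetitions. Suppose $T\,x\,y$. Every child of $y$ is then a child of $x$. Moreover, $y$ occurs in $l$ and is a child of $x$, but not of itself, since $y\succ y$ is contradictory. Thus $d(y)<d(x)$.

As $T$ and $H_{\btt}$ are decidable, we can define by recursion on $d(x)$:
\[
\sigma x:=\begin{cases}
\nil&\text{if $l$ contains no tail of $x$},\\
b\cons\sigma y&\text{if $y$ is the first tail of $x$ in $l$, and $b$ is the unique Boolean with $H_b\,x$.}
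\end{cases}
\]
Item~1 is immediate. We prove item~2 by induction on $s$, for all $x$. For $s=\nil$, take $x':=x$. Now assume $\rd_{b\cons s}(x,\psi)$. From $\neg N\,x$ and $H_b\,x$ we get $\sigma x=b\cons\sigma y$, where $y$ is the first tail of $x$ in $l$. Like every tail of $x$, it satisfies $\rd_s(y,\psi)$. The induction hypothesis gives $x'$ with $\psi(x')$ and $\sigma y=s\app\sigma x'$, so $\sigma x=(b\cons s)\app\sigma x'$.
\end{proof}

\begin{lemma}\label{lem:solution}
If $\varphi_R$ holds in a finite decidable graph, then $\BPCP\,R$.
\end{lemma}

\begin{proof}
It is decidable whether $\nil/\nil\in R$. If so, $R\der\nil/\nil$ and we are done, so assume $|s|+|t|>0$ for all $s/t\in R$. Take the vertex $c$ provided by $\varphi_R$ and the function $\sigma$ of Lemma~\ref{lem:decode}. We show
\[
P\,x\,y\ \to\ R\der\sigma x/\sigma y
\]
by strong induction on $|\sigma x|+|\sigma y|$. Given $P\,x\,y$, there is a card $s/t\in R$ with $\varphi_{s/t}(x,y)$. Using item~2 of Lemma~\ref{lem:decode} twice, we find $x'$ and $y'$ with
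\[
\sigma x=s\app\sigma x',\qquad \sigma y=t\app\sigma y',
\]
for which one of two cases holds.
\begin{itemize}
\item $N\,x'$ and $N\,y'$. By item~1, $\sigma x/\sigma y$ is the card $s/t$, and the first rule of derivability applies.
\item $P\,x'\,y'$. Since $|s|+|t|>0$, the induction hypothesis gives $R\der\sigma x'/\sigma y'$, and the second rule applies.
\end{itemize}
Finally, $\varphi_R$ provides a vertex $x$ with $P\,x\,x$, whence $R\der\sigma x/\sigma x$.
\end{proof}

\section{Trakhtenbrot's Theorem for Arbitrary Signatures}\label{sec:full}

For the remaining signatures, we only change how an edge is written. The domain stays the same.

\begin{theorem}[Full Trakhtenbrot]\label{thm:full}
$\BPCP\preceq\FSAT(\Sigma)$ holds for every signature $\Sigma$ that contains
\begin{itemize}
\item[(a)] a relation symbol $S$ of arity at least two, or
\item[(b)] a unary relation symbol $Q$ and a function symbol $f$ of arity at least two.
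\end{itemize}
\end{theorem}

\begin{proof}
Let $\alpha(x,y)$ be $S(x,y,\dots,y)$ in case~(a), and $Q(f(x,y,\dots,y))$ in case~(b). Map $R$ to the sentence $\varphi_R^\alpha$ obtained from $\varphi_R$ by replacing each atom $E\,x\,y$ with $\alpha(x,y)$. A $\Sigma$-model satisfies $\varphi_R^\alpha$ exactly when the graph that $\alpha$ defines on its domain satisfies $\varphi_R$. If the model is finite and decidable, so is this graph. Hence $\FSAT(\Sigma)\,\varphi_R^\alpha$ implies $\BPCP\,R$ by Lemma~\ref{lem:solution}.

Conversely, assume $\BPCP\,R$ and take the graph of Lemma~\ref{lem:model}, with its distinct vertices $c$ and $0$. Interpret the symbols of $\Sigma$ on its vertices as follows:
\begin{itemize}
\item each relation symbol of arity at least two holds of $(x,y,\dots)$ iff $E\,x\,y$;
\item each unary relation symbol holds of $x$ iff $x=c$;
\item each function symbol of arity at least two maps $(x,y,\dots)$ to $c$ if $E\,x\,y$, and to $0$ otherwise;
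\item all other relation symbols are false, and all other function symbols have the constant value~$c$.
\end{itemize}
This definition inspects arities only, so it needs no equality test on symbols. The model is finite and decidable, and in both cases $\alpha(x,y)$ holds iff $E\,x\,y$. It therefore satisfies $\varphi_R^\alpha$.
\end{proof}

The model just constructed is discrete, while Lemma~\ref{lem:solution} does not ask for discreteness. So the same map is also a reduction to finite satisfiability over discrete models.

The halting problem for Turing machines many-one reduces to $\BPCP$. This result goes back to Post~\cite{Post} and is verified constructively in~\cite{FHS,FL}. We need it only to pass from the reduction to the traditional statement about algorithms.

\begin{observation}
Under condition (a) or (b), no algorithm decides $\FSAT(\Sigma)$, and none enumerates its complement.
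\end{observation}

The formula is small enough to give a further refinement. For $\Sigma_E$, the resulting undecidability statement is due to Nakamura~\cite{Nak}.

\begin{corollary}\label{cor:three}
Theorem~\ref{thm:full} remains true for sentences with only three variables.
\end{corollary}

\begin{proof}
Drop the quantifier $\exists c$ and redefine
\[
H_{\btt}\,x:=\exists z.\,E\,z\,x\land(\forall y.\,\neg E\,y\,z).
\]
The proofs of Lemmas~\ref{lem:decode} and~\ref{lem:solution} use about $H_{\btt}$ only that it is decidable and that $H_{\bff}$ is its negation. In the graph of Lemma~\ref{lem:model}, the vertex $c$ is the only one without an incoming edge: links have loops, $\ell_m\to n$, and $n\to i$ for $i<n$. Thus $H_{\btt}$ keeps its meaning there, and the reduction is still correct.

Now every subformula that begins with a quantifier has at most two free variables. Renaming bound variables from the outside in, one of three fixed names is therefore available at each quantifier.
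\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Comparison and design choices}

The proof consists of one explicit graph, one comparison of neighbour counts, and inductions on strings and their lengths. Three features let it dispense with the machinery of~\cite{KL}.
\begin{itemize}
\item \emph{Strings are computed from vertices.} In~\cite{KL}, strings are evaluated in the model, so injectivity and disjointness axioms, with an overflow value, are needed to recover equal strings from equal elements. Here $P\,x\,x$ yields a match because $\sigma$ is a function. Equality never occurs in the formula, so it need not be eliminated.
\item \emph{Termination is part of the definition of a tail.} This replaces the order axioms and the pigeonhole argument for well-foundedness. Counting with repetitions works on a domain that is not discrete.
\item \emph{Only one model has to be presented as a graph.} Lemma~\ref{lem:decode} accepts every finite decidable graph as it stands. There is no translation of arbitrary models between signatures, and hence no need for hereditarily finite sets, or for the quotient by indistinguishability with its fixpoint and weak powerset constructions.
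\end{itemize}
The reduction of~\cite{HDK} also avoids signature compression. To obtain Theorem~\ref{thm:binary} from it, however, one must first reduce $\BPCP$ to Diophantine constraints, which takes the Davis--Putnam--Robinson--Matiyasevich theorem (mechanised in~\cite{LF}). Our proof has no such prerequisite. On the other hand,~\cite{HDK} also treats validity, provability and restricted sets of connectives, which we do not.

Several ingredients are borrowed. Encoding PCP in first-order logic is an idea of Floyd, presented in~\cite{Man}, and its use for finite models through an inversion principle is taken from~\cite{KL}. Representing a pair by a vertex with an edge from its first component and an edge to its second is a standard device, used in~\cite{HDK}. Loops separate original from auxiliary vertices in~\cite{Nak}. The formula $T$ is modelled on the predecessor relation of von Neumann ordinals. Saying ``there is a successor, and all successors satisfy $\psi$'' in place of a functionality axiom is familiar from modal logic. What we add is their combination in Lemma~\ref{lem:decode}, which leaves the inversion principle and the existence of a match as the only axioms.

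\subsection{Future work}

The proof has not been mechanised. It uses no excluded middle, choice or extensionality principle, and it unpacks existential hypotheses only in order to prove propositions, so we expect a direct transcription into Coq. The complementary results of~\cite{KL}, on enumerability and on decidability for monadic signatures, are separate theorems and are not reproved here. It would be worth examining whether they admit a similar shortening.

\end{document}
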